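\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\up}{\upharpoonright}
\newcommand{\mc}{\mathcal}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{$\mathcal{K}_2$ does not imply MA$_{\omega_1}$($\sigma$-$n$-linked) for any $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axiom $\mathcal{K}_2$ says that every c.c.c. partition of the pairs of $\omega_1$ has an uncountable 0-homogeneous set. We show that it is consistent with the failure of Martin's axiom for $\sigma$-$n$-linked posets for all $n\geq 2$ at once. The continuum can be arbitrarily large. Relative to a supercompact cardinal, one can instead add the Open Coloring Axiom and the P-ideal dichotomy.
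\end{abstract}

\maketitle

\section{Introduction}

Todorcevic and Velickovic \cite{tv} discovered that $\MA_{\omega_1}$ is a Ramsey-type statement about partitions of the finite subsets of $\omega_1$. Fixing the dimension gives the following consequences of $\MA_{\omega_1}$ (see \cite{st89}, \cite{lt}).
\begin{itemize}
\item Call $[X]^n=K_0\cup K_1$ a \emph{c.c.c. partition} if the finite 0-homogeneous sets, ordered by reverse inclusion, form a c.c.c. poset.
\item $\mc{K}_n$ says that each c.c.c. partition of $[\omega_1]^n$ admits an uncountable 0-homogeneous set.
\end{itemize}
Throughout, $\mc{K}_2$ is this partition axiom, not the statement that all c.c.c. posets have property K.

The strength of a consequence of Martin's axiom is usually measured against the restrictions of the axiom to smaller classes of posets. Let $n\geq 2$. A set of conditions is \emph{$n$-linked} if any $n$ of its members have a common lower bound.
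\begin{itemize}
\item A poset is \emph{$\sigma$-$n$-linked} if it is covered by countably many $n$-linked sets.
\item A poset has \emph{property $\mathrm{K}_n$} if each uncountable set of conditions contains an uncountable $n$-linked set.
\item $\MA_\lambda(\Psi)$ is Martin's axiom for $\lambda$ dense sets and c.c.c. posets with property $\Psi$. $\MA(\Psi)$ means that it holds for all $\lambda<2^\omega$.
\end{itemize}
The index $n=2$ is often dropped. We have
$$\MA_{\omega_1}(\mathrm{K})\Rightarrow \MA_{\omega_1}(\mathrm{K}_n)\Rightarrow \MA_{\omega_1}(\sigma\text{-}n\text{-linked})\Rightarrow \MA_{\omega_1}(\sigma\text{-}(n+1)\text{-linked}),$$
and the hierarchy is strict (see \cite{barnett}, \cite{bagaria}).

The problem of the exact strength of $\mc{K}_2$ goes back to Todorcevic \cite{st91}, who asked whether it implies $\mc{K}_3$ or $\MA_{\omega_1}$. Peng \cite{peng} recently answered both questions by proving the consistency of
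$$\mc{K}_2+\MA_{\omega_1}(\mathrm{K})+\neg\mc{K}_3.$$
Every fragment displayed above is true in Peng's model. So his theorem leaves open whether $\mc{K}_2$ reaches this hierarchy at all.

\begin{question}\label{q1}
Does $\mc{K}_2$ imply $\MA_{\omega_1}(\mathrm{K})$? Does it at least imply $\MA_{\omega_1}(\sigma\text{-}n\text{-linked})$ for some $n$?
\end{question}

Negative answers were known for weaker hypotheses. The restriction of $\mc{K}_2$ to partitions with the rectangle refining property is consistent with $\mathfrak{t}=\omega_1$ \cite{lt}. Bagaria and Shelah \cite{bs} showed that $\MA(\sigma\text{-linked})$ does not follow from $\MA(\sigma\text{-centered})$ together with the specialness of all Aronszajn trees. See \cite{yorioka} and \cite{cz} for related classes of posets.

In Section 4 we show that the answer is negative for the full axiom, and even for a strong form of it.

\begin{thm}\label{thm1}
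Assume $\mathrm{CH}$. Let $\kappa>\omega_1$ be regular with $\kappa^{<\kappa}=\kappa$, and let $N\subseteq\omega\setminus 2$ be nonempty. In some c.c.c. extension, $2^\omega=\kappa$ and the following hold.
\begin{enumerate}
\item If $|X|<2^\omega$, then for every c.c.c. partition of $[X]^2$, $X$ is a countable union of 0-homogeneous sets. In particular, $\mc{K}_2$ holds.
\item $\MA_{\omega_1}(\sigma\text{-}n\text{-linked})$ fails for every $n\in N$.
\item Martin's axiom holds for the posets that have property $\mathrm{K}_{n+1}$ for every $n\in N$.
\end{enumerate}
\end{thm}

For $N=\omega\setminus 2$, we get $\mc{K}_2$ while all the fragments in Question \ref{q1} fail. For $N=\{n\}$, we get that
$$\mc{K}_2+\MA(\mathrm{K}_{n+1})\ \text{ does not imply }\ \MA_{\omega_1}(\sigma\text{-}n\text{-linked}).$$
Thus the $\sigma$-$n$-linked and the $\mathrm{K}_n$ hierarchies remain strict in the presence of $\mc{K}_2$. If $2\in N$, then $\mc{K}_3$ fails for a partition whose poset is $\sigma$-linked, which is impossible in Peng's model.\medskip

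One may hope to recover some of these fragments by combining $\mc{K}_2$ with Todorcevic's Open Coloring Axiom (OCA) and the P-ideal dichotomy (PID). Section 5 shows that this does not help.

\begin{thm}\label{thm2}
Relative to a supercompact cardinal, $\mc{K}_2+\mathrm{OCA}+\mathrm{PID}$ is consistent with the failure of $\MA_{\omega_1}(\sigma\text{-}n\text{-linked})$ for all $n\geq 2$.
\end{thm}

In the models of both theorems, Martin's axiom holds for precaliber $\omega_1$ posets and for amoeba forcing. So we do not settle the following.

\begin{question}
Does $\mc{K}_2$ imply $\MA_{\omega_1}(\text{precaliber }\omega_1)$? Does it imply that the additivity of Lebesgue measure is greater than $\omega_1$?
\end{question}

The objects we preserve are the multiple gaps of Avil\'es and Todorcevic \cite{at}. We force only with posets that preserve them, and add an uncountable antichain to any partition poset that does not. This scheme of forcing or killing a poset appears in Avraham and Shelah \cite{as}. The form we need, in which the killing poset is shown to preserve the same property, is used by Peng and Wu \cite{pw}. The new step is Lemma \ref{main}. It produces the killing poset for an arbitrary partition, using a Cohen real to lower the dimension of the gap.

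Section 2 introduces multiple gaps. Section 3 constructs them under CH and relates them to $\sigma$-$n$-linked posets. The two theorems are proved in Sections 4 and 5.

\section{Preliminary}

If $a$ is a finite set of ordinals, $a(j)$ denotes its $j$th element, counting from 0. Graphs are undirected and have no loops. An \emph{$n$-clique} is a set of $n$ pairwise adjacent vertices, and a set is \emph{independent} if it contains no edge. We use the following well-known fact without further mention.

\begin{fact}
If $\mc{P}$ is c.c.c. and $\langle p_\alpha:\alpha\in Y\rangle$ is an uncountable sequence in $\mc{P}$, then some condition forces that $\{\alpha\in Y: p_\alpha\in\dot{G}\}$ is uncountable.
\end{fact}

\begin{defn}
A poset is \emph{Helly} if every finite set of pairwise compatible conditions has a common lower bound.
\end{defn}

For a partition of pairs, the poset of finite 0-homogeneous sets is Helly. The property passes to the cone below a condition and to finite support products.

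\begin{defn}
Let $2\leq n<\omega$.
\begin{enumerate}
\item An \emph{$n$-pregap} is a sequence $f=\langle f_\alpha:\alpha<\omega_1\rangle$ of partial functions from $\omega$ to $n$ such that $f_\alpha\setminus f_\beta$ is finite whenever $\alpha<\beta$.
\item A function $g:\omega\to n$ \emph{separates} $f$ if $g\cap f_\alpha$ is finite for every $\alpha$.
\item An \emph{$n$-gap} is an $n$-pregap that no function separates. A \emph{gap} is an $n$-gap for some $n$.
\item A set $a\subseteq\omega_1$ is \emph{$f$-full at $k$} if for each $i<n$ there is $\alpha\in a$ with $f_\alpha(k)=i$.
\item A proper poset \emph{preserves} the gap $f$ if it forces that $f$ is a gap.
\end{enumerate}
\end{defn}

For each $i<n$, the sets $f_\alpha^{-1}\{i\}$ generate an ideal. Condition (3) says that these ideals form an $n$-gap in the sense of \cite{at}. For $n=2$ this is the classical notion.

\begin{lem}\label{rect}
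Let $f$ be an $n$-gap and let $X_0,\dots,X_{n-1}$ be uncountable subsets of $\omega_1$. There are infinitely many $k$ such that $\{\alpha\in X_i: f_\alpha(k)=i\}$ is uncountable for every $i<n$.
\end{lem}
\begin{proof}
Let $A_i$ be the set of $k$ for which $\{\alpha\in X_i: f_\alpha(k)=i\}$ is uncountable. All but countably many $\alpha\in X_i$ satisfy $f_\alpha^{-1}\{i\}\subseteq A_i$. Since $f$ is increasing modulo finite, $f_\gamma^{-1}\{i\}\setminus A_i$ is finite for every $\gamma<\omega_1$.

Suppose that $\bigcap_{i<n}A_i$ is finite. Choose $g:\omega\to n$ with $k\notin A_{g(k)}$ for almost all $k$. Then $g$ separates $f$, a contradiction.
\end{proof}

\section{An initial model}

The two facts of this section are essentially contained in \cite{at}. We prove them in our notation.

\begin{fact}[CH]\label{exist}
For every $n\geq 2$ there is an $n$-gap.
\end{fact}
\begin{proof}
List the functions from $\omega$ to $n$ as $\langle g_\alpha:\alpha<\omega_1\rangle$. By induction we build $f_\alpha$ with co-infinite domain such that $f_\alpha\cap g_\alpha$ is infinite.

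At stage $\alpha$, we first find a partial function $h$ with co-infinite domain such that $f_\xi\setminus h$ is finite for all $\xi<\alpha$. This is trivial unless $\alpha$ is a nonzero limit. In that case, take $\xi_0<\xi_1<\cdots$ cofinal in $\alpha$. Choose $k_0<k_1<\cdots$ such that $k_j\notin\dom f_{\xi_j}$ and $f_{\xi_i}\up[k_j,\omega)\subseteq f_{\xi_j}$ for $i<j$. Let $h=\bigcup_j f_{\xi_j}\up[k_j,k_{j+1})$.

Now split $\omega\setminus\dom h$ into two infinite sets $D$ and $D'$, and let $f_\alpha=h\cup (g_\alpha\up D)$.
\end{proof}

\begin{fact}\label{fail}
If $n\geq 2$ and there is an $(n+1)$-gap, then $\MA_{\omega_1}(\sigma\text{-}n\text{-linked})$ and $\mc{K}_{n+1}$ both fail.
\end{fact}
\begin{proof}
Let $f$ be an $(n+1)$-gap. Put $a\in[\omega_1]^{n+1}$ in $K_0$ if $a$ is not $f$-full at any $k$. Let $\mc{Q}$ be the poset of finite 0-homogeneous sets. These are the finite sets that are nowhere $f$-full.

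For $p\in\mc{Q}$, let $v_p(k)=\{f_\alpha(k):\alpha\in p,\ k\in\dom f_\alpha\}$. Choose $\ell_p$ such that $|v_p(k)|\leq 1$ for all $k\geq\ell_p$. Suppose that $p_0,\dots,p_{n-1}$ have the same $\ell_p$ and the same $v_p\up\ell_p$. Their union is not $f$-full below $\ell_p$, because $p_0$ is not. At each $k\geq\ell_p$ the union has at most $n$ values. So the union is a condition, and $\mc{Q}$ is $\sigma$-$n$-linked.

By Lemma \ref{rect}, there is no uncountable 0-homogeneous set. But some condition forces the union of the generic filter to be uncountable, so $\MA_{\omega_1}(\sigma\text{-}n\text{-linked})$ would produce one.
\end{proof}

\section{\texorpdfstring{$\mc{K}_2$ does not imply $\MA_{\omega_1}(\sigma\text{-}n\text{-linked})$}{K2 does not imply MA(sigma-n-linked)}}

By Fact \ref{fail}, it is enough to force $\mc{K}_2$ while preserving gaps. The argument has three parts.
\begin{enumerate}[($\bigstar$1)]
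\item We characterize the c.c.c. posets that preserve a gap, and check that they can be iterated with finite support.
\item We show that if a c.c.c. Helly poset destroys a gap, then a c.c.c. poset preserving all gaps adds an uncountable antichain to it.
\item We force Martin's axiom for the posets that preserve the given gaps. By ($\bigstar$2), this class then contains all c.c.c. Helly posets.
\end{enumerate}

\begin{defn}
Let $f$ be an $n$-gap and $\mc{P}$ a poset. A \emph{separating sequence for $f$ in $\mc{P}$} is a sequence of conditions $\langle p_\alpha:\alpha\in Y\rangle$, with $Y\subseteq\omega_1$ uncountable, such that for some $\ell<\omega$:
\begin{itemize}
\item if $a\in[Y]^n$ and $\{p_\alpha:\alpha\in a\}$ has a common lower bound, then $a$ is not $f$-full at any $k\geq\ell$.
\end{itemize}
We call $\ell$ a \emph{bound} of the sequence.
\end{defn}

\begin{lem}\label{criterion}
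A c.c.c. poset $\mc{P}$ preserves an $n$-gap $f$ iff there is no separating sequence for $f$ in $\mc{P}$. In particular, posets with property $\mathrm{K}_n$ preserve all $n$-gaps, and countable posets preserve all gaps.
\end{lem}
\begin{proof}
Suppose that $p$ forces $\dot{g}$ to separate $f$. For each $\alpha$, choose $p_\alpha\leq p$ and $\ell_\alpha$ such that $p_\alpha$ forces $\dot{g}(k)\neq f_\alpha(k)$ for all $k\in\dom f_\alpha\setminus\ell_\alpha$. Let $Y$ be an uncountable set on which $\ell_\alpha$ has a constant value $\ell$. If $a\in[Y]^n$ is $f$-full at $k\geq\ell$, then a common lower bound of $\{p_\alpha:\alpha\in a\}$ would force $\dot{g}(k)\notin n$. So $\langle p_\alpha:\alpha\in Y\rangle$ is a separating sequence.

Conversely, given a separating sequence with bound $\ell$, take a generic $G$ such that $Z=\{\alpha\in Y: p_\alpha\in G\}$ is uncountable. Then $Z$ is not $f$-full at any $k\geq\ell$. By Lemma \ref{rect}, $f$ is not a gap in $V[G]$.

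Finally, by Lemma \ref{rect}, a separating sequence has no uncountable $n$-linked subsequence.
\end{proof}

\begin{lem}\label{iteration}
Let $f$ be an $n$-gap and let $\langle\mc{P}_\eta,\dot{\mc{Q}}_\eta:\eta<\nu\rangle$ be a finite support iteration in which each $\dot{\mc{Q}}_\eta$ is forced to be c.c.c. and to preserve $f$. Then $\mc{P}_\nu$ preserves $f$.
\end{lem}
\begin{proof}
We use induction on $\nu$. Only the limit case needs an argument. Suppose that $\langle p_\alpha:\alpha\in Y\rangle$ is a separating sequence in $\mc{P}_\nu$ with bound $\ell$. We may assume that the supports form a $\Delta$-system whose root is contained in some $\eta<\nu$.

Take a $\mc{P}_\eta$-generic $G$ such that $Y'=\{\alpha\in Y: p_\alpha\up\eta\in G\}$ is uncountable. Since $f$ is a gap in $V[G]$, Lemma \ref{rect} gives $a\in[Y']^n$ that is $f$-full at some $k\geq\ell$. The conditions $p_\alpha\up\eta$ for $\alpha\in a$ have a common lower bound, and the supports of the $p_\alpha$ are disjoint from $\eta$ on. So $\{p_\alpha:\alpha\in a\}$ has a common lower bound, a contradiction.
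\end{proof}

We turn to ($\bigstar$2). Antichains will be added as independent sets of graphs with the following property. It is a relative of the rectangle refining property of \cite{lt}, and the next lemma is in the spirit of the preservation theorems of \cite{yorioka} and \cite{cz}.

\begin{defn}
A graph $\Gamma$ on an uncountable set $Y$ is \emph{dispersed} if, whenever each of $\mc{A}$ and $\mc{B}$ is an uncountable family of pairwise disjoint nonempty finite subsets of $Y$, there are $a\in\mc{A}$ and $b\in\mc{B}$ with no edge between $a$ and $b$.
\end{defn}

\begin{lem}\label{dispersed}
If $\Gamma$ is dispersed, then there is a c.c.c. poset that preserves all gaps and adds an uncountable $\Gamma$-independent set.
\end{lem}
\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] Let $\langle a_\alpha:\alpha\in X\rangle$ be pairwise disjoint nonempty finite subsets of $Y$. Let $X_0,\dots,X_{m-1}$ be pairwise disjoint uncountable subsets of $X$. Then there are $\alpha_i\in X_i$ such that there is no edge between $a_{\alpha_i}$ and $a_{\alpha_j}$ for $i<j<m$.
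\end{itemize}
This is trivial for $m=1$. To pass from $m$ to $m+1$, use the case $m$ repeatedly to get $\omega_1$ many pairwise disjoint solutions $\{\alpha_i:i<m\}$. Let $\mc{A}$ consist of the corresponding unions $\bigcup_{i<m}a_{\alpha_i}$, let $\mc{B}=\{a_\alpha:\alpha\in X_m\}$, and use that $\Gamma$ is dispersed.

Let $\mc{R}$ be the poset of finite independent sets, ordered by reverse inclusion. The $\Delta$-system lemma and $(*)$ for $m=2$ show that $\mc{R}$ is c.c.c.

Suppose that $\langle p_\alpha:\alpha\in X\rangle$ is a separating sequence in $\mc{R}$, with bound $\ell$, for some $n$-gap $f$. By Lemma \ref{rect}, it is not constant on an uncountable set. So we may assume that the $p_\alpha$ form a $\Delta$-system with root $r$ and that each $a_\alpha=p_\alpha\setminus r$ is nonempty. By Lemma \ref{rect}, fix $k\geq\ell$ such that
$$X_i=\{\alpha\in X: f_\alpha(k)=i\}\text{ is uncountable for each }i<n.$$
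Choose $\alpha_i\in X_i$ by $(*)$. Then $\bigcup_{i<n}p_{\alpha_i}$ is independent, while $\{\alpha_i:i<n\}$ is $f$-full at $k$. This is a contradiction, so $\mc{R}$ preserves all gaps.

Some condition forces that uncountably many singletons belong to the generic filter. The cone below this condition is the required poset.
\end{proof}

The next lemma is the heart of the proof. Its case $n=2$ is a version of Kunen's argument for making a gap indestructible (see \cite{scheepers}). The ultrafilter is used as in \cite{bmr}, except that here it is made to converge to a Cohen generic point.

\begin{lem}\label{main}
Let $f$ be an $n$-gap, $\ell<\omega$, and $\Gamma$ a graph on an uncountable set $Y\subseteq\omega_1$. Suppose that
\begin{itemize}
\item no $n$-clique of $\Gamma$ is $f$-full at any $k\geq\ell$.
\end{itemize}
Then there is a c.c.c. poset that preserves all gaps and adds an uncountable $\Gamma$-independent set.
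\end{lem}
\begin{proof}
We prove by induction on $n\geq 2$ that the lemma holds in $V$ and in all its c.c.c. extensions.\medskip

\emph{The case $n=2$.} By Lemma \ref{dispersed}, it suffices to show that $\Gamma$ is dispersed. Let $\mc{A}$ and $\mc{B}$ be given. Shrinking them, we find $L\geq\ell$ such that
$$f_{\min c}\up[L,\omega)\subseteq f_\alpha\quad\text{whenever }\alpha\in c\in\mc{A}\cup\mc{B}.$$
Apply Lemma \ref{rect} to $\{\min a:a\in\mc{A}\}$ and $\{\min b:b\in\mc{B}\}$. We get $k\geq L$, $a\in\mc{A}$ and $b\in\mc{B}$ with $f_{\min a}(k)=0$ and $f_{\min b}(k)=1$. Every pair $\{\alpha,\beta\}$ with $\alpha\in a$ and $\beta\in b$ is then $f$-full at $k$, and so is not an edge.\medskip

\emph{The case $n\geq 3$.} By Lemma \ref{dispersed}, we may assume that $\Gamma$ is not dispersed. Fix uncountable families $\mc{A}$ and $\mc{B}$, each consisting of pairwise disjoint nonempty finite subsets of $Y$, such that
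\begin{enumerate}
\item for all $a\in\mc{A}$ and $b\in\mc{B}$, there is an edge between $a$ and $b$.
\end{enumerate}
We may assume that all members of $\mc{A}$ have the same size $m$. For $a\in\mc{A}$, define $z_a:\omega\to P(m)$ by
$$z_a(k)=\{j<m: k\in\dom f_{a(j)}\text{ and }f_{a(j)}(k)=n-1\}.$$
For a finite sequence $s$ of subsets of $m$, let $\mc{A}_s=\{a\in\mc{A}: s\subseteq z_a\}$. Let
$$\mc{C}=\{s:\mc{A}_s\text{ is uncountable}\},$$
ordered by extension. This poset is countable. Since $P(m)$ is finite, each of its conditions has extensions of all greater lengths. So $\mc{C}$ adds a generic function $z:\omega\to P(m)$.

In $V[z]$, for $j<m$ and $\alpha<\omega_1$, let
$$f^j_\alpha=f_\alpha\up\{k\in\dom f_\alpha: j\in z(k)\text{ and }f_\alpha(k)<n-1\}.$$
Then $f^j=\langle f^j_\alpha:\alpha<\omega_1\rangle$ is an $(n-1)$-pregap.\medskip

\textbf{Claim 1.} In $V[z]$, $f^j$ is an $(n-1)$-gap for every $j<m$.\medskip

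Suppose that some condition forces $\dot{g}:\omega\to n-1$ to separate $\dot{f}^j$. As $\mc{C}$ is countable, there are an extension $s$ of this condition, $L<\omega$ and an uncountable $X\subseteq\omega_1$ in $V$ such that
\begin{enumerate}\setcounter{enumi}{1}
\item for every $\alpha\in X$, $s$ forces $\dot{g}(k)\neq\dot{f}^j_\alpha(k)$ for all $k\in\dom\dot{f}^j_\alpha\setminus L$.
\end{enumerate}
Apply Lemma \ref{rect} to $f$ with
$$X_0=\dots=X_{n-2}=X\quad\text{and}\quad X_{n-1}=\{a(j):a\in\mc{A}_s\}.$$
We get $k\geq\max\{L,|s|\}$ and $\alpha_0,\dots,\alpha_{n-2}\in X$ such that
\begin{enumerate}\setcounter{enumi}{2}
\item $f_{\alpha_i}(k)=i$ for all $i<n-1$;
\item $j\in z_a(k)$ for uncountably many $a\in\mc{A}_s$.
\end{enumerate}
By (4), $s$ has an extension $t\in\mc{C}$ of length $k+1$ with $j\in t(k)$. By (3), $t$ forces $\dot{f}^j_{\alpha_i}(k)=i$ for all $i<n-1$. By (2), $t$ forces $\dot{g}(k)\notin n-1$. This contradiction proves Claim 1.\medskip

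\textbf{Claim 2.} In $V[z]$, there are $j<m$ and an uncountable $B\subseteq Y$ such that no $(n-1)$-clique of $\Gamma$ contained in $B$ is $f^j$-full at any $k\geq\ell$.\medskip

Work in $V[z]$. For each $r<\omega$, choose $a_r\in\mc{A}_{z\up(r+1)}$. Fix a nonprincipal ultrafilter $U$ on $\omega$. By (1), for each $b\in\mc{B}$ there are $j_b<m$ and $\beta_b\in b$ such that
$$\{r: a_r(j_b)\text{ is adjacent to }\beta_b\}\in U.$$
The $\beta_b$ are distinct. So for some $j<m$, the set $B=\{\beta_b: j_b=j\}$ is uncountable.

Suppose that $c\subseteq B$ is an $(n-1)$-clique that is $f^j$-full at $k\geq\ell$. Then $j\in z(k)$, and the values $f_\beta(k)$ for $\beta\in c$ are $0,\dots,n-2$. Since $c$ is finite, there is $r\geq k$ such that $a_r(j)$ is adjacent to every member of $c$. Now $z_{a_r}(k)=z(k)$, so $f_{a_r(j)}(k)=n-1$. Hence $c\cup\{a_r(j)\}$ is an $n$-clique that is $f$-full at $k$. This contradicts the hypothesis and proves Claim 2.\medskip

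By the two claims, the induction hypothesis applies in $V[z]$ to $f^j$, $\ell$ and the restriction of $\Gamma$ to $B$. So there is a $\mc{C}$-name $\dot{\mc{R}}$ for a c.c.c. poset that preserves all gaps and adds an uncountable $\Gamma$-independent set. By Lemma \ref{criterion}, $\mc{C}$ preserves all gaps. Therefore $\mc{C}*\dot{\mc{R}}$ is as required.
\end{proof}

\begin{defn}
Let $\mc{F}$ be a set of gaps and $\lambda\geq\omega_1$. $\MA_\lambda(\mc{F})$ is Martin's axiom for $\lambda$ dense sets and the c.c.c. posets that preserve every member of $\mc{F}$.
\end{defn}

It is part of this axiom that the members of $\mc{F}$ are gaps.

\begin{prop}\label{helly}
Assume $\MA_{\omega_1}(\mc{F})$. Then every c.c.c. Helly poset preserves all gaps. Consequently, $\MA_\lambda(\mc{F})$ implies $\MA_\lambda(\mathrm{Helly})$ for every $\lambda\geq\omega_1$.
\end{prop}
\begin{proof}
Suppose that a c.c.c. Helly poset $\mc{P}$ does not preserve an $n$-gap $f$. By Lemma \ref{criterion}, there is a separating sequence $\langle p_\alpha:\alpha\in Y\rangle$, with some bound $\ell$. Let $\Gamma$ be the graph on $Y$ in which distinct $\alpha$ and $\beta$ are adjacent iff $p_\alpha$ and $p_\beta$ are compatible. Since $\mc{P}$ is Helly, the conditions indexed by an $n$-clique have a common lower bound. So $f$, $\ell$ and $\Gamma$ satisfy the hypothesis of Lemma \ref{main}.

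Let $\mc{R}$ be the poset given by that lemma, and let $\dot{Z}$ name the independent set. By $\MA_{\omega_1}(\mc{F})$, there is a filter $H\subseteq\mc{R}$ meeting all the dense sets
$$\{r\in\mc{R}: r\Vdash\alpha\in\dot{Z}\text{ for some }\alpha>\xi\},\qquad\xi<\omega_1.$$
The set of $\alpha$ forced into $\dot{Z}$ by a member of $H$ is uncountable and $\Gamma$-independent. It indexes an uncountable antichain of $\mc{P}$, a contradiction.
\end{proof}

\begin{cor}\label{k2}
Assume $\MA_\lambda(\mc{F})$ and $|X|\leq\lambda$. For every c.c.c. partition of $[X]^2$, $X$ is a countable union of 0-homogeneous sets. In particular, $\mc{K}_2$ holds.
\end{cor}
\begin{proof}
Let $\mc{H}$ be the poset of finite 0-homogeneous sets. It is c.c.c. and Helly. Given uncountably many conditions, apply $\MA_{\omega_1}(\mathrm{Helly})$ below a condition forcing that uncountably many of them are in the generic filter. This shows that $\mc{H}$ has property K.

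So the finite support product of $\omega$ copies of $\mc{H}$ is c.c.c., and it is Helly. For $x\in X$, the conditions $p$ with $x\in p(i)$ for some $i$ form a dense set. A filter meeting these sets gives the decomposition.
\end{proof}

\begin{thm}\label{consistency}
Let $\mc{F}$ be a set of gaps and let $\kappa>\omega_1$ be regular with $\kappa^{<\kappa}=\kappa$. In some c.c.c. extension, $2^\omega=\kappa$ and $\MA_\lambda(\mc{F})$ holds whenever $\omega_1\leq\lambda<\kappa$.
\end{thm}
\begin{proof}
Build a finite support iteration $\langle\mc{P}_\eta,\dot{\mc{Q}}_\eta:\eta<\kappa\rangle$ with the usual bookkeeping for Martin's axiom (see \cite[Chapter 16]{jech}). Thus every name for a poset on an ordinal below $\kappa$ is listed at cofinally many stages. At stage $\eta$, force with the listed poset if, in the $\mc{P}_\eta$-extension, it is c.c.c. and preserves every member of $\mc{F}$. Otherwise use the trivial poset.

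Let $G$ be generic. By Lemma \ref{iteration}, the members of $\mc{F}$ are gaps in $V[G]$ and in each intermediate model $V[G_\eta]$. Cohen forcing is used cofinally often and $|\mc{P}_\kappa|=\kappa$, so $2^\omega=\kappa$ in $V[G]$.

In $V[G]$, let $\mc{P}$ be a c.c.c. poset preserving every member of $\mc{F}$. Let $D_\xi$, for $\xi<\lambda$, be dense in $\mc{P}$. Choose a suborder $\mc{Q}\subseteq\mc{P}$ of size at most $\lambda$ such that
\begin{enumerate}
\item every finite subset of $\mc{Q}$ with a lower bound in $\mc{P}$ has one in $\mc{Q}$;
\item every $D_\xi\cap\mc{Q}$ is dense in $\mc{Q}$.
\end{enumerate}
By (1) and Lemma \ref{criterion}, $\mc{Q}$ is c.c.c. and has no separating sequence for any member of $\mc{F}$.

Identify $\mc{Q}$ with a poset on an ordinal below $\kappa$. Choose a stage $\eta$ at which $\mc{Q}$ is listed and such that $V[G_\eta]$ contains all the sets $D_\xi\cap\mc{Q}$. Uncountable antichains and separating sequences in $V[G_\eta]$ remain such in $V[G]$. Hence, by Lemma \ref{criterion}, $\mc{Q}$ is c.c.c. and preserves every member of $\mc{F}$ in $V[G_\eta]$. So it was forced at stage $\eta$, and its generic filter generates a filter on $\mc{P}$ meeting every $D_\xi$.
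\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Fact \ref{exist}, let $\mc{F}$ consist of one $(n+1)$-gap for each $n\in N$. Pass to the extension given by Theorem \ref{consistency}. Then (1) follows from Corollary \ref{k2}, (2) from Fact \ref{fail}, and (3) from Lemma \ref{criterion}.
\end{proof}

\section{\texorpdfstring{$\mc{K}_2$ together with OCA and PID}{K2 together with OCA and PID}}

We recall the two dichotomies.
\begin{itemize}
\item OCA \cite{st89}: if $X$ is separable metrizable and $[X]^2=K_0\cup K_1$ with $K_0$ open, then either there is an uncountable 0-homogeneous set or $X$ is a countable union of 1-homogeneous sets.
\item PID \cite{st00}: if $\mc{I}$ is a P-ideal of countable subsets of a set $X$, then either some uncountable $A\subseteq X$ satisfies $[A]^{\omega}\subseteq\mc{I}$, or $X$ is a countable union of sets having no infinite subset in $\mc{I}$.
\end{itemize}

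\begin{defn}
For a set $\mc{F}$ of gaps, $\PFA(\mc{F})$ is the forcing axiom for $\omega_1$ dense sets and the proper posets that preserve every member of $\mc{F}$.
\end{defn}

Its consistency rests on the following lemma. The proof follows Shelah's argument for preserving well-ordered unbounded families (see \cite{shelah}, \cite{abraham}).

\begin{lem}\label{cs}
Let $f$ be an $n$-gap and let $\langle\mc{P}_\eta,\dot{\mc{Q}}_\eta:\eta<\nu\rangle$ be a countable support iteration in which each $\dot{\mc{Q}}_\eta$ is forced to be proper and to preserve $f$. Then $\mc{P}_\nu$ preserves $f$.
\end{lem}
\begin{proof}
We use the Properness Extension Lemma \cite[Section 2]{abraham}, which says the following. Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing the iteration, and let $\eta<\eta'$ be in $M\cap(\nu+1)$. Suppose that $q$ is $(M,\mc{P}_\eta)$-generic and forces that $\dot{p}\in\mc{P}_{\eta'}\cap M$ and $\dot{p}\up\eta\in\dot{G}_\eta$. Then there is an $(M,\mc{P}_{\eta'})$-generic $q'$ with $q'\up\eta=q$ that forces $\dot{p}\in\dot{G}_{\eta'}$.

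By induction, we may assume that $\nu$ is a limit and that $\mc{P}_\eta$ preserves $f$ for all $\eta<\nu$. Suppose that $p\in\mc{P}_\nu$ forces $\dot{g}$ to separate $f$. Take $M$ as above with $f,p,\dot{g}\in M$, and let $\delta=M\cap\omega_1$. Let $0=\nu_0<\nu_1<\cdots$ be members of $M\cap\nu$ that are cofinal in $M\cap\nu$.

We construct $(M,\mc{P}_{\nu_j})$-generic conditions $q_j$ with $q_{j+1}\up\nu_j=q_j$, and $\mc{P}_{\nu_j}$-names $\dot{p}_j$, such that $q_j$ forces:
\begin{enumerate}
\item $\dot{p}_j\in\mc{P}_\nu\cap M$, $\dot{p}_j\up\nu_j\in\dot{G}_{\nu_j}$ and $\dot{p}_j\leq\dot{p}_{j-1}$, where $\dot{p}_{-1}=\check{p}$;
\item for some $k\in\dom f_\delta\setminus j$, $\dot{p}_j\Vdash_{\mc{P}_\nu}\dot{g}(k)=f_\delta(k)$.
\end{enumerate}
Let $q_0$ be trivial. For $j>0$, get $q_j$ from the Extension Lemma so that it forces $\dot{p}_{j-1}\up\nu_j\in\dot{G}_{\nu_j}$.

To define $\dot{p}_j$, take a $\mc{P}_{\nu_j}$-generic $G$ containing $q_j$. In $M[G]$, choose a decreasing sequence $\langle r_k:k<\omega\rangle$ in $\{r\in\mc{P}_\nu: r\up\nu_j\in G\}$, below $p_{j-1}$, such that $r_k$ decides $\dot{g}(k)$. Let $g^*(k)$ be the decided value. Then $g^*\in M[G]$, and each $r_k$ belongs to $M$ because $q_j$ is generic.

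Since $f$ is a gap in $V[G]$, there is $\alpha\in M[G]\cap\omega_1=\delta$ such that $g^*\cap f_\alpha$ is infinite. Hence $g^*\cap f_\delta$ is infinite. Choose $k\geq j$ with $g^*(k)=f_\delta(k)$, and let $p_j=r_k$. This completes the construction.

Let $q=\bigcup_j q_j$. For each $j$, $q$ forces that $\dot{p}_j\up\nu_i\in\dot{G}_{\nu_i}$ for all $i$ and that the support of $\dot{p}_j$ is contained in $M\cap\nu$. So $q$ forces $\dot{p}_j\in\dot{G}_\nu$. Thus $q$ forces that $p\in\dot{G}_\nu$ and that $\dot{g}\cap f_\delta$ is infinite, a contradiction.
\end{proof}

\begin{lem}\label{pfa}
If $\kappa$ is supercompact and $\mc{F}$ is a countable set of gaps, then $\PFA(\mc{F})$ holds in a proper forcing extension.
\end{lem}
\begin{proof}
Use Baumgartner's iteration for PFA, guided by a Laver function (see \cite[Chapter 31]{jech}). At each stage, force with the suggested poset only if it is proper and preserves every member of $\mc{F}$. By Lemma \ref{cs}, the members of $\mc{F}$ are gaps in the final model $V[G]$.

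In $V[G]$, let $\mc{Q}$ be proper and preserve every member of $\mc{F}$. Take a supercompactness embedding $j:V\to W$ such that the image of the Laver function suggests a name for $\mc{Q}$ at $\kappa$. If $W$ is closed under long enough sequences, then $\mc{Q}$ is proper in $W[G]$. It also preserves the members of $j(\mc{F})=\mc{F}$ there, since this depends only on $\mc{Q}$-names for reals. So the image of the iteration forces with $\mc{Q}$ at stage $\kappa$. The usual lifting of $j$ now gives a filter on $\mc{Q}$ meeting any $\omega_1$ given dense sets.
\end{proof}

\begin{prop}\label{dich}
$\PFA(\mc{F})$ implies $\mc{K}_2$, $\mathrm{OCA}$ and $\mathrm{PID}$.
\end{prop}
\begin{proof}
$\PFA(\mc{F})$ implies $\MA_{\omega_1}(\mc{F})$, so $\mc{K}_2$ holds by Corollary \ref{k2}.

A proper poset that adds no reals preserves all gaps. Todorcevic \cite{st00} derives PID from the forcing axiom for proper posets that add no reals. So PID holds.

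For OCA, let $[X]^2=K_0\cup K_1$ be an open partition such that $X$ is not a countable union of 1-homogeneous sets. Collapse $2^\omega$ to $\omega_1$ with countable conditions. This preserves all gaps. It also preserves the assumption on $X$, because closures of 1-homogeneous sets are 1-homogeneous and are coded by reals. CH holds in the extension. So by \cite[Theorem 4.4]{st89}, there is an uncountable $Y\subseteq X$ such that the poset $\mc{H}$ of finite 0-homogeneous subsets of $Y$ is c.c.c.

We check that $\mc{H}$ preserves every $n$-gap $f$. Suppose that $\langle p_\alpha:\alpha\in Z\rangle$ is a separating sequence with bound $\ell$. As in Lemma \ref{dispersed}, we may assume that it is a $\Delta$-system with root $r$, and that the sets $b_\alpha=p_\alpha\setminus r$ all have the same size $m>0$. Enumerate each $b_\alpha$ and regard it as a point of $X^m$. After discarding countably many indices, every neighborhood of every $b_\alpha$ contains $b_\beta$ for uncountably many $\beta\in Z$.

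Since $\mc{H}$ is c.c.c., there are distinct $\alpha_0,\dots,\alpha_{n-1}\in Z$ such that $\bigcup_{i<n}p_{\alpha_i}$ is 0-homogeneous. Since $K_0$ is open, the points $b_{\alpha_i}$ have neighborhoods $U_i$ with the following property: for $i\neq i'$, each coordinate of a point of $U_i$ and each coordinate of a point of $U_{i'}$ form a pair in $K_0$.

Apply Lemma \ref{rect} to the uncountable sets $X_i=\{\beta\in Z: b_\beta\in U_i\}$. We get $\beta_i\in X_i$ such that $\{\beta_i:i<n\}$ is $f$-full at some $k\geq\ell$. But $\bigcup_{i<n}p_{\beta_i}$ is 0-homogeneous, a contradiction.

Thus the collapse followed by a suitable cone of $\mc{H}$ is proper, preserves all gaps, and adds an uncountable 0-homogeneous set. By $\PFA(\mc{F})$, such a set exists in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After a small forcing, we may assume that CH holds and that there is still a supercompact cardinal. By Fact \ref{exist}, let $\mc{F}$ consist of one $n$-gap for each $n\geq 3$. Force $\PFA(\mc{F})$ by Lemma \ref{pfa}. In the extension, $\mc{K}_2$, OCA and PID hold by Proposition \ref{dich}. By Fact \ref{fail}, $\MA_{\omega_1}(\sigma\text{-}n\text{-linked})$ fails for every $n\geq 2$.
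\end{proof}

\end{document}
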